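\documentclass[a4paper,12pt]{scrartcl}

\usepackage[english]{babel}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Largest component and sharpness in the random connection model:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of K\"upper and Penrose that the order
  of the largest component of the subcritical random connection model in a box
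  is asymptotic to a constant times the logarithm of the volume of the box.
  The main step is sharpness of the phase transition, which we obtain by an
  induction on graph distance from the Harris--FKG inequality and the thinning
  property of the Poisson process. The proof applies to every integrable
  connection function, so the original assumption of bounded support can be
  dropped.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The random connection model (RCM) is a random graph on the points of a Poisson
process of intensity $\lambda$ in $\reals^d$. Two points $x$ and $y$ are
adjacent with probability $\psi(x-y)$, independently of all other pairs. Below
a critical intensity $\lambda_c$ all components are finite, and it is natural
to ask how large a component can be found in a box of side $s$.

K\"upper and Penrose \cite{KP} answered this question for $\psi$ of bounded
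support. They showed that the order of the largest component, divided by
$\log s$, converges in probability to $d/\zeta$, where $\zeta$ is the
exponential decay rate of the order of the cluster $C_o$ at the origin. For the
Gilbert graph, where $\psi$ is the indicator of a ball, this is
\cite[Theorem 10.3]{Pen03}. The aim of the present paper is a short and
self-contained proof of their theorem, valid for all integrable $\psi$.

The difficulty is to prove that $\zeta>0$ for every $\lambda<\lambda_c$, which
is known as \emph{sharpness} of the phase transition. We derive it from the
following inequality, in which $C_o(\mu)$ is the cluster at intensity $\mu$ and
$z>1$:
\begin{equation}\label{e:key}
  \E\big[z^{|C_o(a\mu)|}\big]\le\frac1a,
  \qquad\text{where}\quad a:=\E\big[z^{-|C_o(\mu)|}\big].
\end{equation}
If $\mu$ is subcritical then $a\to1$ as $z\downarrow1$, so \eqref{e:key} gives
an exponential moment at every intensity below $\mu$. To prove \eqref{e:key} we
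state it for an arbitrary finite set of starting points and an inhomogeneous
intensity. In that form it reproduces itself when the neighbors of the starting
points are revealed, because of a simple inequality for Poisson processes
(Lemma \ref{lem:recip}).

Sharpness itself is known, and we now compare with the earlier proofs. On
lattices it goes back to Menshikov \cite{Men} and to Aizenman and Barsky
\cite{AB}. For the RCM with radially non-increasing $\psi$, Meester \cite{Mee}
proved that the subcritical mean cluster size is finite. The proof of
exponential decay in \cite{KP} adapts the method of Duminil-Copin and Tassion
\cite{DT}. It uses a functional on thinning functions, a stopping set lemma and
the Margulis--Russo formula to control the diameter of $C_o$, followed by a
coarse-graining argument to control its order. Chebunin and Last \cite{CLsharp}
obtain exponential decay for every integrable $\psi$, and for many marked
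models, by developing the method of \cite{AB}. Caicedo and Kolesnikov \cite{CK}
treat weighted models by means of the OSSS inequality.

The work closest to ours is that of Vanneuville \cite{Van} and Higgs
\cite{Hig}. Vanneuville shows that bond percolation on a transitive graph,
conditioned on the cluster of the origin avoiding a ghost field, stochastically
dominates percolation with a reduced parameter. The lattice analogue of
\eqref{e:key} follows from this domination. The choice of the factor $a$ is
his, as is the idea of using the Harris--FKG inequality to bound the effect of
one step of an exploration. Higgs transfers the domination to the RCM with
radially non-increasing $\psi$. He does so by performing site percolation on a
much denser RCM, which he shows by discretization to be approximately
transitive. Our contribution is the direct proof of \eqref{e:key} in the
continuum. It involves no conditioned measure, discretization, stopping set or
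differential inequality.

For the remaining steps we keep the outline of \cite[Chapter 10]{Pen03} and
\cite{KP}: a supermultiplicative inequality, a first moment bound, and a
division of the box into independent smaller boxes. Those works use sprinkling
and the continuity of $\zeta$ in $\lambda$ to find a large component in a small
box. We look instead at the lexicographically first point of a unit cube, which
makes both unnecessary.

Section \ref{sec:main} contains the definitions, the main result (Theorem
\ref{thm:main}) and the standard facts that we use. Section \ref{sec:sharp}
proves \eqref{e:key} and sharpness. In Section \ref{sec:large} we show that
$\zeta$ exists and prove Theorem \ref{thm:main}.

\section{Background and Main Result}\label{sec:main}

\subsection{Definitions}

Let $d\ge1$, and let $\psi:\reals^d\to[0,1]$ be measurable with
$\psi(x)=\psi(-x)$ and $0<\int\psi<\infty$. Integrals with no stated domain are
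over $\reals^d$. For a locally finite set $\eta\subset\reals^d$, let
$\xi[\eta]$ be the graph on $\eta$ in which each pair $\{x,y\}$ is an edge with
probability $\psi(x-y)$, independently of the other pairs. When $\eta$ is
random this describes the conditional law of the graph given $\eta$.

For a bounded measurable $f:\reals^d\to[0,\infty)$, let $\cP_f$ be a Poisson
process with intensity $f(x)\,\d x$. The RCM with constant intensity $\lambda$
is $\xi_\lambda:=\xi[\cP_\lambda]$. We write $o$ for the origin, and
$C_o=C_o(\lambda)$ for the vertex set of the component of $o$ in
$\xi[\cP_\lambda\cup\{o\}]$. Let $|\cdot|$ denote the number of points or
vertices, and let $<$ be the lexicographic order on $\reals^d$, which is
invariant under translations. Put $\Lambda_s:=[-s/2,s/2]^d$ and
$\Lambda_\infty:=\reals^d$.

\begin{defi}[Criticality]
  Set $\theta(\lambda):=\P[|C_o(\lambda)|=\infty]$ and
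  $\lambda_c:=\inf\{\lambda:\theta(\lambda)>0\}$, with
  $\inf\varnothing=\infty$.
\end{defi}

Since $\cP_\lambda$ is locally finite, $C_o$ is infinite exactly when it is
unbounded. So this agrees with the definition in \cite{KP}.

\begin{defi}[Largest component]
  Let $L(s)$ be the largest order of a component of the subgraph of
  $\xi_\lambda$ induced by $\cP_\lambda\cap\Lambda_s$, with $L(s)=0$ if this
  set is empty.
\end{defi}

\begin{defi}[Volume decay rate]
  For $0<\lambda<\lambda_c$, set
  \begin{equation}\label{e:zeta}
    \zeta=\zeta(\lambda,\psi)
    :=\lim_{n\to\infty}-\frac1n\log\P[|C_o|=n]
    =\lim_{n\to\infty}-\frac1n\log\P[n\le|C_o|<\infty].
  \end{equation}
\end{defi}

Theorem \ref{thm:zeta} shows that these limits exist, agree, and lie in
$(0,\infty)$.

\subsection{Main Theorem}

\begin{theorem}[Largest component]\label{thm:main}
  If $0<\lambda<\lambda_c$, then as $s\to\infty$,
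  \[
    \frac{L(s)}{\log s}\to\frac{d}{\zeta(\lambda,\psi)}
    \quad\text{in probability.}
  \]
\end{theorem}

\begin{remark}
  A connection function of bounded support is integrable, so this contains the
  main theorem of \cite{KP}. The excluded case $\int\psi=0$ is trivial: almost
  surely there are no edges, so $\zeta=\infty$ and $L(s)\le1$.
\end{remark}

\subsection{Standard Tools}

We use three properties of Poisson processes. Below, $A$ is a finite subset of
$\reals^d$.

\paragraph{Thinning.}
Keep each point $y$ of $\cP_f$ independently with probability $p(y)$. Then the
kept points and the discarded points form independent Poisson processes with
intensities $fp$ and $f(1-p)$ \cite[Chapter 5]{LP}. In particular, if $f\le f'$
then $\xi[\cP_f\cup A]$ can be realized as an induced subgraph of
$\xi[\cP_{f'}\cup A]$. Thus $|C_o(\lambda)|$ is stochastically non-decreasing
in $\lambda$.

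\paragraph{The Mecke equation.}
For $n\ge1$ and measurable $\Phi\ge0$,
\[
  \E\sum_{\vec x}\Phi\big(\vec x,\xi[\cP_\lambda\cup A]\big)
  =\lambda^n\int_{(\reals^d)^n}
  \E\,\Phi\big(\vec x,\xi[\cP_\lambda\cup A\cup\{x_1,\dots,x_n\}]\big)\,
  \d\vec x,
\]
where the sum is over $n$-tuples $\vec x=(x_1,\dots,x_n)$ of distinct points of
$\cP_\lambda$. This is \cite[Theorem 4.4]{LP}, applied after averaging over the
edges.

\paragraph{The Harris--FKG inequality.}
Suppose that $X$ and $Y$ are square-integrable functions of $\cP_f$, both
increasing or both decreasing under the addition of points. Then
\cite[Theorem 20.4]{LP}
\begin{equation}\label{e:FKG}
  \E[XY]\ge\E[X]\,\E[Y].
\end{equation}
It is well known that \eqref{e:FKG} also holds for bounded functions $X,Y$ of
$\xi[\cP_f\cup A]$ that decrease under the addition of vertices and edges.
Indeed, given $\cP_f$ the edges are independent, so Harris' inequality for
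product measures \cite{Har} gives
$\E[XY\mid\cP_f]\ge\E[X\mid\cP_f]\,\E[Y\mid\cP_f]$. The two factors on the
right are decreasing functions of $\cP_f$, and \eqref{e:FKG} applies to them.

\section{Exponential decay and sharpness}\label{sec:sharp}

\subsection{Notation}

For a finite set $A\subset\reals^d$, let
\[
  \pi_A(y):=\prod_{x\in A}\big(1-\psi(y-x)\big)
\]
be the probability that a vertex at $y$ has no neighbor in $A$. By the union
bound, $\int(1-\pi_A)\le|A|\int\psi<\infty$.

For $n\in\{0,1,\dots,\infty\}$, let $S_n(A,f)$ be the number of vertices of
$\xi[\cP_f\cup A]$ whose graph distance from $A$ is strictly less than $n$.
Thus $S_0(A,f)=0$, $S_1(A,f)=|A|$, and $S_n(A,f)$ increases to $S_\infty(A,f)$,
the number of vertices connected to $A$. In particular
$S_\infty(\{o\},\lambda)=|C_o(\lambda)|$. For $t>0$ with $t\ne1$, set
\[
  G_n(t;A,f):=\E\big[t^{S_n(A,f)}\big],
\]
where $t^\infty$ means $0$ if $t<1$ and $\infty$ if $t>1$.

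\subsection{Statement of the sharpness result}

\begin{theorem}\label{thm:key}
  Let $\mu>0$ and $z>1$, and set $a:=\E[z^{-|C_o(\mu)|}]$. Then $0<a<1$ and
  \[
    \E\big[z^{|C_o(a\mu)|}\big]\le1/a.
  \]
\end{theorem}

\begin{corollary}[Sharpness]\label{cor:sharp}
  If $0<\lambda<\lambda_c$, then $\E[z^{|C_o(\lambda)|}]<\infty$ for some
  $z>1$.
\end{corollary}

\begin{proof}
  Fix $\mu\in(\lambda,\lambda_c)$. Since $C_o(\mu)$ is almost surely finite,
  $a\to1$ as $z\downarrow1$. Choose $z>1$ with $a\mu\ge\lambda$. By
  monotonicity in the intensity, $\E[z^{|C_o(\lambda)|}]\le1/a$.
\end{proof}

\begin{remark}
  The two sharpness estimates of \cite{KP} also follow, although we do not need
  them. If $\psi$ vanishes outside $\Lambda_K$, then
  $\P[C_o\not\subset\Lambda_s]\le\P[|C_o|>s/K]$, which decays exponentially in
  $s$ when $\lambda<\lambda_c$. For the supercritical estimate, we argue as in
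  \cite{Van}. Theorem \ref{thm:key} gives $\theta(a\mu)=0$, so
  $a\mu\le\lambda_c$. Letting $z\downarrow1$ yields
  $\theta(\mu)\ge(\mu-\lambda_c)/\mu$ for $\mu>\lambda_c$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:key}}

The first lemma is one step of the usual exploration of a cluster by
generations (compare the Markov property in \cite{CLunique}). The set $A$ and
the function $f$ are deterministic, so thinning is all that it requires.

\begin{lemma}[Revealing one generation]\label{lem:step}
  Let $A$ be finite and put $g:=f(1-\pi_A)$. For $0\le n\le\infty$,
  \[
    G_{n+1}(t;A,f)=t^{|A|}\,\E\big[G_n(t;\cP_g,f\pi_A)\big].
  \]
\end{lemma}

\begin{proof}
  Let $N$ be the set of points of $\cP_f$ with a neighbor in $A$, and let
  $R:=\cP_f\setminus N$. By thinning, $N$ and $R$ are independent Poisson
  processes with intensities $g$ and $f\pi_A$. The set $N$ is almost surely
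  finite, as $\int g<\infty$. No edge between two points of $\cP_f$ has been
  examined. So, given $N$, the graph obtained by deleting $A$ has the law of
  $\xi[\cP_{f\pi_A}\cup N]$. Finally, the distance from a point of $\cP_f$ to
  $A$ is one more than its distance to $N$ in this smaller graph.
\end{proof}

The second lemma says that if an extra point can reduce a functional by at most
a factor $a$, then lowering the intensity by the same factor pays for
exchanging the expectation with the reciprocal.

\begin{lemma}[Reciprocal inequality]\label{lem:recip}
  Let $0<a<1$ and $\int g<\infty$. Let $F$ be a measurable function on the
  finite subsets of $\reals^d$ such that $F(\varnothing)=1$ and
  \begin{equation}\label{e:F}
    aF(B)\le F(B\cup\{x\})\le F(B)\qquad\text{whenever }x\notin B.
  \end{equation}
  Then $\E[1/F(\cP_{ag})]\le1/\E[F(\cP_g)]$.
\end{lemma}

\begin{proof}
  For measurable $\Phi\ge0$ we have
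  \[
    \E[\Phi(\cP_g)]=e^{-\int g}\sum_{k\ge0}\frac1{k!}\int_{(\reals^d)^k}
    \Phi(\{x_1,\dots,x_k\})\,g(x_1)\cdots g(x_k)\,\d\vec x.
  \]
  Comparison with the same formula for $ag$ shows that the law of $\cP_g$ has
  density $\rho(B):=a^{-|B|}e^{-(1-a)\int g}$ with respect to the law of
  $\cP_{ag}$. By \eqref{e:F}, both $\rho F$ and $1/F$ are increasing. Both are
  positive and at most $a^{-|B|}$, so they are square-integrable. Hence by
  \eqref{e:FKG},
  \[
    1=\E[\rho(\cP_{ag})]
    \ge\E[(\rho F)(\cP_{ag})]\;\E[1/F(\cP_{ag})]
    =\E[F(\cP_g)]\;\E[1/F(\cP_{ag})].\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
  We have $a\le1/z<1$, and $a>0$ because $o$ is isolated with probability
  $e^{-\mu\int\psi}$. For finite $A$ and measurable $f$ with $0\le f\le\mu$,
  set
  \[
    u(A,f):=G_\infty(1/z;A,f)=\E\big[z^{-S_\infty(A,f)}\big]\le1.
  \]

  We first check that $u(\cdot,f)$ satisfies the hypotheses of Lemma
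  \ref{lem:recip}. Clearly $u(\varnothing,f)=1$. Let $x\notin B$, and regard
  $\xi[\cP_f\cup B]$ and $\xi[\cP_f\cup\{x\}]$ as induced subgraphs of
  $\xi[\cP_f\cup B\cup\{x\}]$. A shortest path from a vertex to $B\cup\{x\}$
  meets this set only once, so it lies in one of the two subgraphs. Therefore
  \[
    S_\infty(B,f)\le S_\infty(B\cup\{x\},f)
    \le S_\infty(B,f)+S_\infty(\{x\},f).
  \]
  The two terms on the right increase when vertices or edges are added. So the
  Harris--FKG inequality gives
  \[
    u(B,f)\ge u(B\cup\{x\},f)\ge u(B,f)\,u(\{x\},f).
  \]
  Since $f\le\mu$, monotonicity and translation invariance give
  $u(\{x\},f)\ge u(\{x\},\mu)=a$. This proves \eqref{e:F}, and in particular
  $u>0$.

  We now show by induction on $n<\infty$ that
  \begin{equation}\label{e:induction}
    G_n(z;A,af)\le\frac1{u(A,f)}
    \qquad\text{for all finite $A$ and all $f\le\mu$.}
  \end{equation}
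  For $n=0$ the left side equals $1$, so this holds. Assume it for $n$, fix $A$
  and $f$, and put $g:=f(1-\pi_A)$. Then
  \begin{align*}
    G_{n+1}(z;A,af)
    &=z^{|A|}\,\E\big[G_n(z;\cP_{ag},af\pi_A)\big]
    &&\text{by Lemma \ref{lem:step}}\\
    &\le z^{|A|}\,\E\big[1/u(\cP_{ag},f\pi_A)\big]
    &&\text{by \eqref{e:induction}}\\
    &\le z^{|A|}\big/\,\E\big[u(\cP_g,f\pi_A)\big]
    &&\text{by Lemma \ref{lem:recip}}\\
    &=1/u(A,f)
    &&\text{by Lemma \ref{lem:step} with $t=1/z$, $n=\infty$.}
  \end{align*}
  This completes the induction. Take $A=\{o\}$ and $f\equiv\mu$ in
  \eqref{e:induction}, and let $n\to\infty$ using monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:large}

Fix $\lambda\in(0,\lambda_c)$. For $n\ge1$ and $0<r\le\infty$, let
\[
  q_n(r):=\P\big[|C_o|=n+1,\ C_o\subset\Lambda_r,\
  \text{$o$ is the first point of $C_o$ in the order $<$}\big],
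\]
and write $q_n:=q_n(\infty)$. We show that $q_n$ decays at rate $\zeta$, and
then use $q_n(r)$ to find large components in small boxes.

\subsection{Existence of the volume decay rate}

The integral formula in the next proof is due to Penrose \cite{Pen91}. The
gluing argument is that of \cite[Theorem 10.1]{Pen03} and \cite{KP}, and goes
back on the lattice to Kunz and Souillard \cite{KS}. We only add the parameter
$r$.

\begin{lemma}[Gluing]\label{lem:glue}
  We have $q_1>0$. For all $n,m\ge1$ and $r,r'\in(0,\infty]$,
  \[
    \P[|C_o|=n+1]=(n+1)q_n
    \qquad\text{and}\qquad
    q_{n+m}(r+r')\ge q_n(r)\,q_m(r').
  \]
\end{lemma}

\begin{proof}
  For finite non-empty $A$, the probability that $A$ is the vertex set of a
  component of $\xi[\cP_\lambda\cup A]$ is, by thinning,
  \[
    h(A):=\P\big[\xi[A]\text{ is connected}\big]\,
    \exp\Big(-\lambda\int(1-\pi_A)\Big).
  \]
  This function is translation invariant. Listing the points of
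  $C_o\setminus\{o\}$ in increasing order and applying the Mecke equation, we
  get
  \begin{equation}\label{e:q}
    q_n(r)=\lambda^n\int_{(\Lambda_r)^n}\mathbf 1\{o<x_1<\dots<x_n\}\,
    h(\{o,x_1,\dots,x_n\})\,\d\vec x.
  \end{equation}
  In particular $q_1>0$, since $h(\{o,x\})\ge\psi(x)e^{-2\lambda\int\psi}$ and
  $\psi$ is symmetric with positive integral.

  In the same way, $\P[|C_o|=n+1]$ is the integral of $\lambda^nh$ over
  $\{x_1<\dots<x_n\}$. Split this domain into $n+1$ parts according to the rank
  of $o$ among the $n+1$ points. On each part, translating the first point to
  $o$ is a linear change of variables, with determinant $\pm1$, onto
  $\{o<x_1<\dots<x_n\}$. So each part contributes $q_n$.

  Suppose that $A$ and $B$ have exactly one common point. Then $\xi[A]$ and
  $\xi[B]$ use disjoint sets of pairs, and if both are connected then so is
  $\xi[A\cup B]$. Also $1-\pi_{A\cup B}\le(1-\pi_A)+(1-\pi_B)$. Hence
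  $h(A\cup B)\ge h(A)h(B)$. Now let $\vec x$ and $\vec y$ range over the
  domains of integration in \eqref{e:q} for $q_n(r)$ and $q_m(r')$. The
  injective, measure-preserving map
  \[
    (\vec x,\vec y)\mapsto(x_1,\dots,x_n,\,x_n+y_1,\dots,x_n+y_m)
  \]
  takes values in the domain for $q_{n+m}(r+r')$. The sets
  $A=\{o,x_1,\dots,x_n\}$ and $B=x_n+\{o,y_1,\dots,y_m\}$ share only $x_n$.
  Integrating $h(A\cup B)\ge h(A)h(B)$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:zeta}
  The two limits in \eqref{e:zeta} exist and both equal
  $\lim_{n\to\infty}-\frac1n\log q_n$. Their common value $\zeta$ lies in
  $(0,\infty)$.
\end{theorem}

\begin{proof}
  By Lemma \ref{lem:glue}, the sequence $-\log q_n$ is finite, non-negative and
  subadditive. By Fekete's lemma, $-\frac1n\log q_n$ converges to some
  $\zeta\in[0,\infty)$. Since $\P[|C_o|=n]=nq_{n-1}$, the first limit in
  \eqref{e:zeta} is also $\zeta$. Corollary \ref{cor:sharp} and Markov's
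  inequality give $\zeta\ge\log z>0$. Lastly, if $0<\zeta'<\zeta$ then
  $\P[|C_o|=k]\le e^{-\zeta'k}$ for all large $k$. So for large $n$,
  \[
    \P[|C_o|=n]\le\P[n\le|C_o|<\infty]
    \le\frac{e^{-\zeta'n}}{1-e^{-\zeta'}}.
  \]
  Letting $\zeta'\uparrow\zeta$ identifies the second limit.
\end{proof}

\subsection{The largest component in a box}

\begin{lemma}[A large component in a small box]\label{lem:box}
  For $n\ge1$ and $0<r<\infty$,
  \[
    \P[L(r+1)>n]\ge\lambda e^{-\lambda}q_n(r).
  \]
\end{lemma}

\begin{proof}
  Call a vertex $x\in\Lambda_1$ \emph{good} if
  \begin{enumerate}[(i)]
    \item there is no vertex $y\in\Lambda_1$ with $y<x$, and
    \item the component of $x$ in the subgraph induced by the vertices in
      $\{y\in x+\Lambda_r:y\ge x\}$ has more than $n$ vertices.
  \end{enumerate}
  For fixed $x\in\Lambda_1$, consider the graph $\xi[\cP_\lambda\cup\{x\}]$.
  There (i) has probability at least $e^{-\lambda}$, and (ii) has probability
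  at least $q_n(r)$ by translation invariance. They are independent, because
  they concern disjoint regions. By the Mecke equation, the expected number of
  good vertices of $\xi_\lambda$ is at least $\lambda e^{-\lambda}q_n(r)$. By
  (i) there is at most one good vertex, so this expectation is the probability
  that one exists. In that case $L(r+1)>n$, since
  $x+\Lambda_r\subset\Lambda_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  For the upper bound, let $\alpha>d/\zeta$ and choose
  $\zeta'\in(d/\alpha,\zeta)$. If $L(s)\ge\alpha\log s$, then some point of
  $\cP_\lambda\cap\Lambda_s$ lies in a component of $\xi_\lambda$ of order at
  least $\alpha\log s$. By the Mecke equation, Theorem \ref{thm:zeta} and the
  fact that $\theta(\lambda)=0$,
  \[
    \P[L(s)\ge\alpha\log s]\le\lambda s^d\,\P[|C_o|\ge\alpha\log s]
    =O(s^{d-\alpha\zeta'})\to0.
  \]

  For the lower bound, let $0<\beta<d/\zeta$ and choose
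  $\zeta''\in(\zeta,d/\beta)$. By Theorem \ref{thm:zeta} we can fix $m$ with
  $q_m>e^{-\zeta''m}$. Since $q_m(r)\uparrow q_m$ as $r\to\infty$, we can then
  fix $r<\infty$ with $q_m(r)>e^{-\zeta''m}$. For $s>1$ put
  $j:=\lceil(\beta\log s)/m\rceil$, so that
  $\beta\log s\le jm\le\beta\log s+m$. By Lemmas \ref{lem:box} and
  \ref{lem:glue},
  \[
    \P[L(jr+1)>\beta\log s]
    \ge\lambda e^{-\lambda}q_{jm}(jr)
    \ge\lambda e^{-\lambda}q_m(r)^j
    \ge c\,s^{-\beta\zeta''},
  \]
  where $c:=\lambda e^{-\lambda-\zeta''m}$ does not depend on $s$.

  The box $\Lambda_s$ contains $M:=\lfloor s/(jr+1)\rfloor^d$ translates of
  $\Lambda_{jr+1}$ with disjoint interiors. The subgraphs that they induce are
  independent, and a component of any one of them lies within a component of
  the subgraph induced by $\Lambda_s$. Hence
  \[
    \P[L(s)\le\beta\log s]
    \le\big(1-c\,s^{-\beta\zeta''}\big)^M
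    \le\exp\big(-cMs^{-\beta\zeta''}\big).
  \]
  This tends to zero, because $M$ is of order $(s/\log s)^d$ and
  $\beta\zeta''<d$.
\end{proof}

\end{document}
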